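# Lifetimes in Noisy Excitable Media: An Area Law for Models of CO Oxidation on Pt(110) and Ventricular Fibrillation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that turbulence in an excitable medium lasts for a time that is exponential in the area. We prove a law of this form for FitzHugh–Nagumo-type partial differential equations with slow recovery, in which regions that are not yet at rest misfire at random. For every misfiring rate $\eta\in(0,1]$, however small, the lifetime $\tau$ of a broken wave in a box of side $L$ obeys $\gamma_-L^d\le\ln\tau\le2\gamma_+L^d$ with probability tending to one. Here $d=2$ or $3$, and $\gamma_\pm>0$ depend explicitly on $\eta$. Without noise we prove that $\tau$ grows at least linearly with $L$. The results apply to the Bär–Eiswirth and Panfilov–Hogeweg models when their recovery rates are small enough. The noise-free area law remains open.

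## 1. Introduction

Rotating waves occur in chemical reactors, on catalytic surfaces and in living tissue [1]. In some excitable media they break up into a disordered state called spiral turbulence. Two well-studied examples are a Pt(110) surface on which CO is being oxidised [2] and a fibrillating ventricle [3]. Both have a stable uniform rest state, so the turbulence can end spontaneously. For the heart, the time this takes decides whether an episode is harmless or fatal.

Pande, Sinha and Pandit [4] compared models of these two systems numerically. In the cardiac model they found a chaotic transient that lasted about 300 time units at size $50\times50$ and about 950 at size $100\times100$. They conjectured that the lifetime grows with system size. Later simulations confirmed the growth and found it to be exponential in the area [5–7].

Sugimura and Kori [8] derived such a law by assuming that the number of spirals is a Markov process with a Gaussian distribution. Far from the onset of chaos, their measured lifetimes grew faster than their formula predicts. Vidmar and Rappel [9] derived the law from a birth–death equation with rates taken from simulations. Both theories replace the field equations by a postulated process. We know of no proof of an area law from the partial differential equations of an excitable medium, with or without noise.

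Here we give such a proof for media with slow recovery and rare random misfiring. The misfiring is a caricature of cardiac afterdepolarisations and never occurs in a medium at rest. We assume nothing about spirals, mixing or decay of correlations. In the contact process, exponentially long lifetimes require a birth rate above a positive threshold. In these media the threshold is zero, because one misfiring can launch a front that nothing behind it can stop.

We use the spreading theorem of Aronson and Weinberger [10] and the contracting rectangles of Rauch and Smoller [11]. Barriers have been used before for singular limits of these equations [12] and for propagation failure [13]. Our front estimate holds for arbitrarily long times at a fixed recovery rate.

The comparison with oriented percolation is the method of Bramson and Durrett [14,15]. It has been applied to finite contact processes [16] and to stochastic reaction–diffusion systems [17]. The closest rigorous relative of our result that we know is due to Durrett and Neuhauser [18], who proved that a lattice epidemic can persist at any positive regrowth rate.

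Section 2 defines the models and states the theorem. Section 3 contains the estimates on fronts, and Section 4 derives the lifetimes from them. Sections 5 and 6 check the hypotheses for CO oxidation and for ventricular fibrillation. Section 7 discusses what remains open.

## 2. Models

We work in $\Omega=[0,L]^d$, $d=2$ or $3$, with Neumann boundary conditions, and consider

$$
\partial_tu=\nabla^2u+F(u,v),\qquad \partial_tv=\varepsilon\,q(u,v)\,[h(u)-v]. \tag{1}
$$

Here $F$ and $h$ are locally Lipschitz and $0<q_0\le q\le1$. The function $q$ may jump. On a jump it may take any intermediate value, and our results hold for any solution that does not anticipate the noise. We write $F_0(u)=F(u,0)$ and assume the following.

**(A)** The initial data lie in a compact invariant rectangle containing $[0,1]\times\{0\}$. We let $M$ bound $|u|$, $|v|$, $|F|$ and $|h-v|$ there.

**(B)** $F_0$ is piecewise $C^1$ and bistable. Its zeros are $0<\alpha<1$, it is $C^1$ near them, $F_0'(0),F_0'(1)<0<F_0'(\alpha)$, and $\int_0^1F_0>0$.

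**(C)** For some $\kappa,\nu,\delta_0>0$, we have $|h(u)|\le\kappa|u|/2$ and $uF(u,v)\le-\nu u^2$ whenever $|u|\le\delta_0$ and $|v|\le2\kappa|u|$.

Fix $\delta\in(0,\delta_0]$. A region is *at rest* if $|u|\le\delta$ and $|v|\le\kappa\delta$ almost everywhere in it. The *lifetime* $\tau$ is the first time at which all of $\Omega$ is at rest.

The noise is a Poisson process of intensity $\eta$ on $\Omega\times(0,\infty)$. A Poisson point $(y,s)$ has no effect if $B(y,\rho)\cap\Omega$ is at rest at time $s$. Otherwise it is a *spark*: $u$ is set to an excited value $u_*$ on that set, and $v$ is unchanged. After time $\tau$ there are no sparks, and by (C) the solution decays to zero [11].

For the upper bound we need a uniform shock to defibrillate the medium.

**(D)** There are $\sigma>0$ and $T_*$, independent of $L$, such that every spark-free solution starting uniformly within $\sigma$ of $(u_*,h(u_*))$ is at rest at time $T_*$.

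An initial state has a *front of range $r$* if, on some ball $B(x,r)\subset\Omega$, it is a state at rest to which finitely many sparks have been applied. One of these must be centred in the closed ball, and none may touch $B(x,r/2)$. Outside the ball the state is arbitrary. A broken wave facing resting medium is an example.

**Theorem.** *Assume (A)–(C). There are $u_0<1$, $\rho_0$, $\delta_1>0$ and $\varepsilon_0(\delta)>0$ with the following property. Let $u_*\in[u_0,1)$, $\rho\ge\rho_0$, $\delta\le\delta_1$ and $\varepsilon\le\varepsilon_0(\delta)$. For $0<\eta\le1$ put*

$$
\gamma_-=\frac1C\left[\frac{\eta}{\ln(2/\eta)}\right]^{d+2},\qquad\gamma_+=C\ln\frac2\eta ,
$$

*where $C$ is a suitable constant independent of $\eta$, $L$ and the initial state.*

*(i) For each such $\eta$, $\ \mathbb P\big(t<\tau<\exp(\gamma_-L^d)\big)\to0$ as $t,L\to\infty$, uniformly in the initial state.*

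*(ii) If (D) holds, then $\mathbb E\tau\le\exp(\gamma_+L^d)$ for all $L\ge\rho$ and all initial states. This part does not need $\varepsilon$ to be small.*

*(iii) Let the initial state have a front of range at least $L/10$. If $\eta=0$, then $\tau\ge L/C$ for large $L$. If $0<\eta\le1$ and (D) holds, then*

$$
\mathbb P\big(\gamma_-\le L^{-d}\ln\tau\le2\gamma_+\big)\to1\qquad(L\to\infty). \tag{2}
$$

## 3. Fronts

The estimates of this section hold for any locally finite set of sparks. We extend the solution and the sparks to $\mathbb R^d$ by reflection. The state at time $t$ means the state before any spark at $t$. We let $D_t(x)$ be the radius of the largest ball about $x$ that is at rest, so $D_t$ is 1-Lipschitz. We always take $\rho\ge4$.

**Lemma 1.** *There is an increasing function $\omega$, with $\omega(0+)=0$, such that after a spark at $(y,s)$ we have $|u(x,t)-u_*|\le\omega(t-s)$ for $|x-y|\le\rho/2$.*

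*Proof.* The function $\zeta=|u-u_*|\le2M$ satisfies $\partial_t\zeta\le\nabla^2\zeta+M$. It vanishes on $B(y,\rho)$ just after time $s$, and later sparks only lower it. Comparison with the heat equation gives the claim. ∎

Fix $t_0\le1$ with $\omega(3t_0)<u_*-\delta$. A spark at $(y,s)$ then keeps $D_t(y)=0$ for $s<t\le s+3t_0$.

The scalar equation $\partial_tw=\nabla^2w+F_0(w)$ has a planar front of speed $c_*>0$. Fix $\beta\in(\alpha,1)$. Let $w$ be the solution that starts from $\beta$ on $B(0,R_0)$ and from $-M$ elsewhere. If $R_0$ is large enough, then

$$
\min_{|x|\le c't}w(x,t)\to1\quad(t\to\infty)\qquad\text{for every }0<c'<c_*. \tag{3}
$$

This is proved in [10] for $C^1$ bistable nonlinearities and data lying between the stable zeros. To get the present form, compare with smooth bistable functions slightly below $F_0$. After a finite time, $w$ exceeds the lower zero of such a function everywhere. One such function fixes $R_0$ and gives $w\to1$ locally uniformly. A sequence tending to $F_0$, whose speeds tend to $c_*$, then gives (3).

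**Lemma 2.** *There are $\theta\in(\beta,1)$, $T_1$ and $R_1$ such that the following holds for all small $\delta$. Let $B(y,R_1)$ be at rest at time $0$. Suppose that during $[\max(0,s-T_1),s)$ no spark touches this ball and $|v|\le2\kappa\delta$ on it. If $u(y,s)\ge\theta$, then $u(\cdot,s)\ge\beta$ on $B(y,R_0)$.*

*Proof.* First take $s\ge T_1$. If no such constants existed, there would be counterexamples with $\theta\to1$, $T_1,R_1\to\infty$ and $\delta\to0$. Shift $(y,s)$ to the origin. By interior parabolic estimates, a subsequence converges locally uniformly to a bounded solution $U$ of the scalar equation on $\mathbb R^d\times(-\infty,0]$, with $U(0,0)\ge1$.

Since $F_0<0$ above $1$, we have $U\le1$. The strong maximum principle gives $U\equiv1$, which is a contradiction.

Now enlarge $R_1$. For $s<T_1$, comparison with the constant supersolution $\delta$ gives $u(y,s)\le\delta+o(1)$ as $R_1\to\infty$. So $u(y,s)<\theta$, and this case does not arise. ∎

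We call $(y,s)$ *hot* if $u(y,s)\ge\theta$. The next construction shows that disturbances without hot points travel more slowly than $c_*$.

Put $F_\delta(u)=\max_{|v|\le2\kappa\delta}F(u,v)$, and integrate

$$
\psi''+c_1\psi'+F_\delta(\psi)=0 \tag{4}
$$

backwards from $\psi=\delta$, $\psi'=0$. As a function of $\psi$, the slope $S=-\psi'$ obeys $(S^2/2)'=c_1S-F_\delta$. By (C) it is positive just above $\delta$.

As $(c_1,\delta)\to(c_*,0)$, any limit of $S$ is an orbit entering the saddle at the origin. It is therefore the orbit of the planar front, whose slope is positive on $(0,1)$. Hence we can fix $0<c_1<c<c_*$ so that, for all small $\delta$, there is a decreasing solution of (4) on some interval $[0,\ell]$ with

$$
\psi(0)=\theta,\qquad\psi(\ell)=\delta,\qquad\psi'(\ell)=0.
$$

We set $\psi=\delta$ beyond $\ell$.

The same construction applies to $-u$. The relevant nonlinearity is $\max_{|v|\le2\kappa\delta}[-F(-u,v)]$, which is negative on $[\delta,M]$. It gives a profile $\psi_-$ that falls from $M$ to $\delta$. We enlarge $\ell$ to cover both profiles.

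The remaining constants are chosen in the following order.

1. By (3), choose $T$ so that $w(x,T)\ge(1+\theta)/2$ for $|x|\le cT+R_0+R_1+2$.
2. Choose $R_2$ larger than this radius, with $w\le\alpha$ outside $B(0,R_2)$ for $t\le T$.
3. Put $u_0=\max(0.9,\ \sup_{x,\,t\le T}w)$, so that $\theta<u_0<1$.

Call $(y',s')$ a *kernel* if $u\ge\beta$ on $B(y',R_0)$ just after time $s'$. The function $\zeta=[w(x-y',t-s')-u(x,t)]_+$ then starts from zero and obeys $\partial_t\zeta\le\nabla^2\zeta+C\zeta+C\delta$. Sparks only lower it, because $u_*\ge w$.

So there is $R_3>R_2$ such that, for small $\delta$,

$$
u(x,t)\ge w(x-y',t-s')-\tfrac12\min(\alpha,1-\theta)\qquad\text{on }B(y',R_2), \tag{5}
$$

for $s'<t\le s'+T$, as long as $|v|\le2\kappa\delta$ on $B(y',R_3)$.

Put $H=cT+R_0+R_1+R_3+1$ and $\rho_0=\max(H,4)$. Neither depends on $\delta$. Take $\delta_1<\alpha/2$ small enough for all of the above. Given $\delta\le\delta_1$, put

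$$
r_1=2H+\ell+\frac{d-1}{c-c_1},
$$

and require $\varepsilon_0M(\ell+H)/c\le\kappa\delta/2$.

**Lemma 3.** *Let $B(0,\xi+H)$ be at rest at time $0$, and let $\xi-ct\ge r_1$. Suppose that the cone $|x|+cs<\xi$, $0<s\le t$, contains no hot point. Then, for $s\le t$, the medium is at rest where $|x|+cs\le\xi-\ell$, and $|v|\le2\kappa\delta$ where $|x|+cs<\xi+H$.*

*Proof.* No spark touches the cone before time $t$, since $u_*>\theta$. Let $\Psi=\psi(\xi-cs-|x|)$. Where $\psi'\ne0$ we have $|x|\ge r_1-\ell$, and so

$$
\partial_s\Psi-\nabla^2\Psi-F_\delta(\Psi)=\Big(c-c_1-\frac{d-1}{|x|}\Big)|\psi'|\ge0 .
$$

Elsewhere $\Psi=\delta$ and $F_\delta(\delta)<0$. The same computation applies to $\psi_-$.

Thus, as long as $|v|\le2\kappa\delta$ in the cone, comparison gives $|u|\le\delta$ where $|x|+cs\le\xi-\ell$. By (C), $|v|\le\kappa\delta$ there too.

Any other point under consideration was at rest at most $(\ell+H)/c$ time units earlier, so it has $|v|\le3\kappa\delta/2$. Since $v$ is uniformly Lipschitz in time, the bound $2\kappa\delta$ is never reached. ∎

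**Lemma 4 (a front cannot be stopped).** *Let $B(x,r)$, with $r\ge\rho$, be at rest at time $0$, and let a spark at time $0$ be centred in its closure. Whatever the state outside the ball and whatever the other sparks, there is $t_1\le r/c$ such that*

$$
D_t(x)\le r\quad(0<t<t_1),\qquad\liminf_{t\to t_1}D_t(x)\le r_2:=r_1+H+1 .
$$

*Proof.* Take $x=0$ and define

$$
\xi(t)=\inf\{|y|+cs:\ (y,s)\text{ hot},\ 0<s\le t\},\qquad t_1=\inf\{t>0:\ \xi(t)-ct\le r_1\}.
$$

The initial spark gives $\xi(t)\le r-\rho\le r-H$. Hence $t_1\le r/c$, and for $t<t_1$ Lemma 3 applies with $\xi=\xi(t)$.

Fix such a $t$, and choose a hot point $(y,s)$ with $s\le t$ and $|y|+cs<\xi+1$. By the choice of $H$, Lemma 3 gives $|v|\le2\kappa\delta$ on $B(y,R_0+R_1+R_3)$ up to time $\min(t,s+T)$.

There is a kernel $(y',s')$ with $0\le s'\le s$ and $|y'-y|\le R_0+R_1$. Indeed, either a spark has touched $B(y,R_1)$ and supplies one, or Lemma 2 does.

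Suppose that $s'+T\le t$. By (5), the ball of radius $cT+R_0+R_1+2$ about $y'$ is hot at time $s'+T$. It does not contain the origin, since $|y|>r_1\ge2H$. Its point $y''$ nearest the origin satisfies

$$
|y''|+c(s'+T)\le|y|+cs-2<\xi ,
$$

which contradicts the definition of $\xi$. Therefore $s'\le t<s'+T$.

At every time $\sup w>\alpha$, for otherwise $w$ would stay below $\alpha$ for ever. By (5), $u(\cdot,t)>\alpha/2>\delta$ somewhere in $B(y',R_2)$. Since $s>t-T$, this gives

$$
D_t(0)\le\xi(t)-ct+H\le r .
$$

If $\xi(t)-ct\le r_1+1$ for some $t<t_1$, this also proves the last claim. Otherwise there are hot points with $|y|\le r_1+1$ at times arbitrarily close to $t_1$, and the claim follows again. ∎

We also need an upper limit on the speed of propagation.

**Lemma 5.** *There is $\Lambda\ge2\rho$ with the following property. If $D_t(x)=0$ and $t-1\le s<t$, then $D_{t'}(x')=0$ for some $x'$ with $|x'-x|\le\Lambda$. Here either $t'=s$, or $t'\in[s,t)$ is the time of a spark centred within $\rho$ of $x'$.*

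*Proof.* If $c_1$ in (4) is replaced by a large constant, $S$ stays positive up to $\psi=M+1$. After reducing $\varepsilon_0$ if necessary, the proof of Lemma 3 then applies, at a larger speed, to every cone untouched by sparks.

So there is $\lambda$ such that $D_t(x)>0$ whenever $B(x,\lambda)$ is at rest at time $s$ and no spark touches it during $[s,t)$. Every spark $(y,t')$ has $D_{t'}(y)<\rho$. Take $\Lambda=\lambda+2\rho$. ∎

## 4. Lifetimes

### 4.1 Chains of sparks

Iterating Lemma 5 traces activity backwards in time, in steps of length at most $\Lambda$. The sparks met on the way form a *chain*: their times $s_i$ decrease, and

$$
|y_{i+1}-y_i|\le2\Lambda(1+s_i-s_{i+1}).
$$

Consider chains of $k+1$ Poisson points that start in a space-time set of volume $V$ and span a time at most $t$. We integrate over the positions and the ordered times, using $(1+s)^d\le e^{ds}$ and $\eta\le1$. The expected number of such chains is at most

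$$
V e^{dt}(C_0t)^k/k!\,. \tag{6}
$$

Let $K$ be a large constant, to be fixed below, and put

$$
V_0=\frac K\eta\ln\frac2\eta,\qquad W=2V_0+t_0,\qquad k_0=\lceil C_1W\rceil,\qquad D_*=2\Lambda(k_0+3W+3)+2r_2 .
$$

We choose $C_1$, independently of $K$ and $\eta$, so that (6) is at most $Ve^{-W}$ for $t=3W$ and $k=k_0$. Chains with these values will be called *long*. In the absence of long chains within $2D_*$ of $x$ during $(s,s+3W]$,

$$
D_s(x)\ge D_*\quad\Longrightarrow\quad D_t(x)>D_*/2>r_2\quad\text{for }s\le t\le s+3W. \tag{7}
$$

Otherwise the backward path from time $t$ to time $s$ would need at least $k_0+3W+3$ steps. At most $3W+1$ of them are made without a spark, so the first $k_0+1$ sparks would form a long chain.

### 4.2 Blocks

Let $n=\lceil2V_0/t_0\rceil$. A *station* is a cube made up of at least $n$ cubes of side $4D_*$. A *block* is a cube of side $R$ containing $n$ stations that are more than $2D_*$ apart.

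For large $L$ we can tile $\Omega$ by blocks with $R^d\le Cn^2D_*^d\le C'V_0^{d+2}$. We number them $Q_1,\dots,Q_N$ along a path, so that consecutive blocks share a face. Then $N\ge\gamma_-L^d$.

A station or block is *full* if $D_t<D_*$ throughout it, *empty* if $D_t>D_*$ throughout it, and *mixed* otherwise. For a given block $Q$, let $\mu_t=0$ if all its stations are full. Otherwise let $\mu_t$ be the larger of $1$ and the number of mixed stations.

We attach $n+1$ moving *targets* to $Q$. Every Poisson point that falls in a target is a spark.

- The *holding target* $\mathcal B^j_t$ consists of the points $y$ of station $j$ with $D_t(y)<\rho$. When the station is full, each of its small cubes contributes a ball of radius $\rho$, so $|\mathcal B_t^j|\ge n$.
- Put $r_t=\max(D_*,\min_QD_t)$. The *launching target* $\mathcal A_t$ is empty if $r_t>2R$. Otherwise it consists of the $y\in\Omega$ such that $D_t(y)<\rho$ and $|y-x|\le r_t$ for some $x\in Q$ with $D_t(x)=r_t$.

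Lemma 4 applies to every spark in $\mathcal A_t$.

Each admissible $x$ contributes to $\mathcal A_t$ the part in $\Omega$ of a ball of radius $\rho/2$ centred in $\Omega$. This has volume at least $1$. By continuity, an admissible $x$ exists if some station is not full. Every mixed station contains one, and the contributions of different stations are disjoint. Therefore

$$
|\mathcal A_t|\ge\mu_t\qquad\text{whenever }r_t\le2R. \tag{8}
$$

Put $\Theta=5W+2R/c$. The site $(i,k)$ is *good* if the following hold during $[k\Theta,(k+2)\Theta]$.

(a) Whenever a target of $Q_i$ sweeps out a space-time volume of at least $2V_0$ in a time interval, it receives a Poisson point in that interval.

(b) There is no long chain within $2R$ of $Q_i$.

**Lemma 6.** *For any $p>0$ we can choose $K$, independently of $\eta$, so that any $m$ given sites are all bad with probability at most $p^m$.*

*Proof.* Let $E$ be a space-time set whose section at each time is determined by the past, and let $E_t$ be its part up to time $t$. Then $e^{\eta|E_t|}\mathbf 1\{E_t\text{ has no Poisson point}\}$ is a nonnegative supermartingale. Hence

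$$
\mathbb P(|E|\ge V,\ E\text{ has no Poisson point})\le e^{-\eta V}. \tag{9}
$$

A site depends on targets and chains inside a space-time cylinder of volume $V\le CR^{d+1}$. Cut each target, in order of time, into slices of volume $V_0$. If (a) fails, one of at most $(n+1)V$ slices is complete and has no Poisson point.

Take $m'$ sites with disjoint cylinders, and apply (9) to the union of one slice from each. All of them violate (a) with probability at most $[(n+1)Ve^{-\eta V_0}]^{m'}$. By independence, all of them violate (b) with probability at most $[Ve^{-W}]^{m'}$. Both brackets are at most $CV_0^8(\eta/2)^K$, which tends to zero as $K\to\infty$, uniformly in $\eta\le1$.

Each cylinder meets a bounded number of others. So a fixed fraction of any $m$ sites have disjoint cylinders. If these are all bad, at least half of them are bad for the same reason. A union bound over subsets completes the proof. ∎

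**Lemma 7.** *Suppose that (a) holds for the holding targets of $Q$ on $I=[s_1,s_2)$, where $s_2-s_1\ge W$. If $\int_I\mu_t\,dt<2V_0$, then $Q$ is nonempty throughout $[s_1+W,s_2+t_0]$.*

*Proof.* Since $nt_0\ge2V_0$, some station $j$ is mixed for a total time less than $t_0$. During $[s_1,s_1+W)$ it is full for longer than $W-2V_0=t_0$. By (a), $\mathcal B^j$ receives a spark in that interval.

A spark in $\mathcal B^j$ at time $s$ keeps the station nonempty on $(s,s+3t_0]$. If $s+2t_0\le s_2$, the station is therefore full for more than $t_0$ of the interval $(s,s+2t_0)$, and it receives another spark there. These sparks continue until one occurs after $s_2-2t_0$. ∎

We say that $(i,k)$ is *reached* if $Q_i$ is nonempty throughout $[k\Theta,k\Theta+2W]$.

**Lemma 8.** *If $(i,k)$ is reached, $|i'-i|\le1$ and $(i',k)$ is good, then $(i',k+1)$ is reached.*

*Proof.* Let $Q=Q_{i'}$. On $I=[k\Theta,k\Theta+2W)$ we have $r_t\le R+D_*\le2R$.

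If $\mathcal A$ receives no spark in $I$, then (a), (8) and Lemma 7 show that $Q$ is nonempty on $[k\Theta+W,k\Theta+2W]$.

If $\mathcal A$ receives a spark at time $s\in I$, Lemma 4 gives an arrival time $t_1\le s+2R/c$ at some $x\in Q$. By (7), $t_1\ge s+3W$ and $D_t(x)<D_*$ on $(t_1-3W,t_1)$.

In both cases $Q$ is nonempty on an interval of length $W$ that ends before $(k+1)\Theta$. Let $t^*$ be the infimum of the later times at which $Q$ is empty, and suppose that $t^*\le(k+1)\Theta+2W$. On $[t^*-W,t^*)$ we have $r_t=D_*$.

If $\mathcal A$ receives no spark in this interval, Lemma 7 keeps $Q$ nonempty on $[t^*,t^*+t_0]$. If it receives one at time $s$, Lemma 4 with $r=D_*$, together with (7), keeps $Q$ nonempty on $(s,s+3W)$. Both alternatives contradict the definition of $t^*$. ∎

### 4.3 Proof of (i)

We use the contour argument for oriented percolation [15]. Grow a cluster from a seed $(i_0,0)$ by the rule of Lemma 8. Call $(i,k+1)$ *closed* if $(i,k)$ is bad. A site outside the cluster that lies directly or diagonally above a cluster site must be closed.

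Suppose that the cluster is finite. Draw a unit square about each of its sites and follow the outer boundary. Every top edge has a closed site above it. Any two consecutive vertical edges that are not on the walls of the strip have a closed site beside the upper one. There are two cases.

- The contour touches at most one wall. It then has equally many top and bottom edges, and at most half of its edges lie on the wall.
- The contour touches both walls. It then contains an arc of length at least $N$, running from the right wall to the left wall, with more top edges than bottom edges.

Each closed site is counted at most three times. So in both cases a curve of length $l$ determines at least $l/30$ closed sites. There are at most $3^l$ curves with a given first edge. The contour passes beneath the seed, and it has length at least $2m+4$ if the cluster reaches generation $m$.

Choose $p$ with $3p^{1/30}\le e^{-2}$. Summing over the curves, and over the starting height of the arc, gives

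$$
\mathbb P\big(\text{the last generation lies in }[m,e^N)\big)\le\tfrac1{10}e^{-m}+6e^{-N}. \tag{10}
$$

By the strong Markov property of the noise, (10) also holds when time is measured from a stopping time.

It remains to find a seed. Let $\mathcal G_t$ be defined like $\mathcal A_t$, but with $r_t=D_*$ and with $x$ ranging over all of $\Omega$. Before time $\tau$, the argument for (8) gives $|\mathcal G_t|\ge\mu_t$ for the block $Q_1$. There are two candidate seeds.

- Suppose that the first spark in $\mathcal G$ comes at a time $s<3W$, and measure time from $s$. By Lemma 4 and (7), the block containing the corresponding $x$ is reached at generation zero, unless that site is bad.
- Suppose that there is no such spark and that $\tau>3W$. By (9) and Lemma 7, $Q_1$ is nonempty on $[W,3W]$, except with probability $e^{-2\eta V_0}+p$. It is then reached at generation zero, with time measured from $W$.

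Call this attempt *successful* if $\tau\le3W$, or if one of the candidates is reached and its cluster gets to generation $m$. Let $m\le N$ and let $N$ be large. By (10) with $m=0$, the attempt succeeds with probability at least $1/2$, whatever the initial state. The outcome is known by time $(m+3)\Theta$.

Make $m$ attempts in succession, and apply (10) to the at most $2m$ candidates. A site can be reached only before time $\tau$, and $\Theta\ge1$. Therefore

$$
\mathbb P\big(m(m+3)\Theta<\tau<e^N\big)\le2^{-m}+2m\big(e^{-m}+6e^{-N}\big).
$$

Letting $m\to\infty$, with $m\le N$ and $m(m+3)\Theta\le t$, proves (i). ∎

### 4.4 Proof of (ii)

We show that any spark is followed by a uniform shock with probability at least $(\eta/2)^{CL^d}$. Divide $\Omega$ into $n_c$ cubic cells of side between $\rho/8$ and $\rho/4$. By Lemma 1, a spark in a cell ensures that for a time $3t_0$ every Poisson point in that cell, or in one sharing a face with it, is a spark.

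*Spreading.* We first spread sparks to all cells within a time $t_0$. A row-by-row schedule would cost an extra factor $\ln L$ in the exponent, so we use a dyadic one.

Label the cells by integer vectors, with the first spark at the origin. Let $2^J$ be the least power of two that is at least the number of cells per side. For $0\le j\le J$, let $\Gamma_j$ be the set of cells with at least $d-1$ coordinates divisible by $2^j$. Put $\Gamma_{J+1}=\{0\}$. Since $d\ge2$, we have $|\Gamma_j|\le Cn_c2^{-j}$.

Moving one coordinate at a time towards zero joins each cell of $\Gamma_j$ to $\Gamma_{j+1}$, within $\Gamma_j$, in at most $d2^{j+1}$ steps.

Treat the levels in the order $j=J,\dots,0$. Give level $j$ a time $t_02^{-j-1}$, divided into $d2^{j+1}$ equal slots. Require each cell of $\Gamma_j\setminus\Gamma_{j+1}$ to have a Poisson point in slot $i$, where $i$ is its distance from $\Gamma_{j+1}$ within $\Gamma_j$. All these points are then sparks. The probability of this event is at least

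$$
(\eta/C)^{n_c}\,4^{-\sum_jj|\Gamma_j|}\ge(\eta/C')^{n_c}.
$$

*Holding.* Next, for a time $T_2$, require a Poisson point in every cell in every slot of length $\Delta\le t_0$. After the first slot, $|u-u_*|\le\omega(2\Delta)$ everywhere. At the end,

$$
|v-h(u_*)|\le Ce^{-\varepsilon q_0T_2}+C\omega(2\Delta).
$$

Choose $\Delta$ and $T_2$ so that both bounds are below $\sigma$.

*Release.* Finally, require that there be no Poisson point for a time $T_*$. By (D), the medium is then at rest.

The three stages take a fixed time and have joint probability at least $(\eta/2)^{CL^d}$. Before time $\tau$, sparks occur at a rate of at least $\eta$. So $\tau$ is bounded by the duration of a geometric number of trials, each of mean length at most $1/\eta+C$. This proves (ii). ∎

### 4.5 Proof of (iii)

By Lemma 4, $\tau\ge t_1$, and activity has travelled a distance of at least $L/20-r_2-1$ by time $t_1+1$. If $\eta=0$, Lemma 5 gives $t_1\ge L/C$ for large $L$.

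If $\eta>0$, fix $t$. The event $t_1\le t$ requires a chain with at least $L/C$ points within time $t+1$. By (6), its probability tends to zero as $L\to\infty$. Part (i) now gives the lower bound in (2). Part (ii) and Markov's inequality give the upper bound. ∎

## 5. CO oxidation on Pt(110)

In the Bär–Eiswirth model [2], $u$ is related to the CO coverage and $v$ to the surface reconstruction. Measuring time in units of $\varepsilon$ and length in units of $\sqrt\varepsilon$ brings it to the form (1), with $q=1$ and

$$
F=u(1-u)\Big(u-\frac{v+b}a\Big).
$$

Here $h(u)=1-6.75u(1-u)^2$ on $[\frac13,1]$, with $h=0$ below this interval and $h=1$ above it. We take $a=0.84$, as in [4], and $0<b<a/2$.

The unit square is invariant, which gives (A). Condition (B) holds with $\alpha=b/a<1/2$. Condition (C) holds because $h$ vanishes near zero and $F/u\to-b/a$ at the origin.

For (D), follow the uniform solution from $(u_*,h(u_*))$. While $u\ge0.9$ we have $v\ge h(0.9)>0.93$. The threshold $(v+b)/a$ then exceeds $1.1$, so $u$ falls to $0.9$ in a finite time.

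As long as $v\ge a$ the threshold exceeds $1$, and $u$ falls from $0.9$ to $b/2a$ in a time bounded independently of $\varepsilon$. For small $\varepsilon$, $v$ does stay above $a$ for that long. Thereafter $u$ is below every possible threshold, so $u$ and $v$ tend to zero.

The Neumann heat semigroup contracts the supremum norm. Gronwall's inequality therefore carries this conclusion over to nearby nonuniform data, uniformly in $L$. This proves (D), and the whole theorem holds for this model at small $\varepsilon$.

## 6. Ventricular Fibrillation

In the Panfilov–Hogeweg model [3,4], $u$ is the transmembrane potential and $v$ is the recovery variable. They are called $e$ and $g$ in [4]. We have $F=-f(u)-v$ and $h=3u$, with

$$
f(u)=\begin{cases}20u,&u<e_1,\\ 0.06-3u,&e_1\le u\le e_2,\\ 15(u-1),&u>e_2.\end{cases}
$$

We take $e_1=0.06/23$ and $e_2=15.06/18$, which make $f$ continuous and round to the published values $0.0026$ and $0.837$.

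The rate $\varepsilon q$ equals $\epsilon_2$ if $u>e_2$, equals $\epsilon_3$ if $u<e_1$ and $v<1.8$, and equals $\epsilon_1$ otherwise. Thus $\varepsilon=\max_i\epsilon_i$.

The rectangle $[-0.2,1.2]\times[-0.6,3.6]$ is invariant. Condition (B) holds with $\alpha=0.02$, and (C) holds with $\kappa=6$, $\nu=8$ and $\delta_0=e_1$.

We check (D) for all positive rates with $\epsilon_1\le1/75$ and $\epsilon_3\le7$. This includes the values $\epsilon_1=1/75$, $\epsilon_2=1$ and $0.1<\epsilon_3<2$ used in [4].

Consider first the uniform solution from $(u_*,3u_*)$. It stays in the wedge $v\ge3u$, $v\ge-10u$. Indeed, on the first edge $\dot u\le0=\dot v$, and on the second $\dot v+10\dot u=(10-1.3\,\varepsilon q)v\ge0$. In the wedge, $v$ does not increase, and $\dot u\le-0.06$ whenever $u\ge e_1$.

So $u$ crosses $e_2$ once, transversally, with $v\ge2.51$. It reaches $e_1$ within 14 further time units, when $v\ge2.51\exp(-14/75)>1.8$. Afterwards $u<e_1$, and $v$ crosses $1.8$ once. The solution tends to the origin, which is the only equilibrium.

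Now take a nearby nonuniform solution. Away from the two crossings at which the rate jumps, Gronwall's inequality controls its deviation in the supremum norm.

Consider a window of length $\Delta$ about the first crossing. Let $m_0$ be the deviation at its start, and let $m_u$ and $m_v$ be the largest deviations of $u$ and $v$ within it. By transversality, the rates of the two solutions differ for a time of at most $Cm_u$. Hence

$$
m_u\le Cm_0+C\Delta m_v,\qquad m_v\le Cm_0+Cm_u .
$$

For small $\Delta$, both are $O(m_0)$.

Near the second crossing the rate depends only on $v$. The bi-Lipschitz substitution $\tilde v=\int dv/(\varepsilon q)$ removes the jump, and Gronwall's inequality applies again. This proves (D).

The whole theorem therefore holds for this model when the three recovery rates are small. The upper bound (ii) also holds at the rates of [4].

## 7. Conclusions

Pande, Sinha and Pandit conjectured that the lifetime grows with system size. They also noted that turbulence was transient in their cardiac model but appeared stationary in their model of CO oxidation.

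We have shown that, with slow recovery and arbitrarily rare misfiring, the two models obey the same law. Activity always ends. With high probability it ends either early or after a time whose logarithm is of the order of the area, or of the volume in three dimensions. Without noise, the conjectured growth holds in this regime, at least linearly in $L$.

These results fall short of a theory of deterministic spiral turbulence in two respects. First, $\varepsilon_0$ comes from a compactness argument, and we have not shown that the recovery rates simulated in [4] lie below it. The lower bound uses the smallness of $\varepsilon$ only through Lemmas 4 and 5, so proving those two lemmas at the simulated rates would extend it to them.

Second, $\gamma_-$ vanishes with $\eta$. Our proof does not show that spiral breakup alone sustains activity for an exponential time, and it gives no estimate of Lyapunov exponents. It does show that, in a slowly recovering medium that misfires, an area law for the lifetime is not by itself evidence of spiral breakup.
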